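\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem*{maintheo}{Theorem}
\newenvironment{demo}{\noindent\textit{Proof.}~}{\hfill\textrm{QED}\par\medskip}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}

\title{Elation generalised hexagons of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every elation generalised hexagon of order $(p,p)$, with $p$ prime, is the split Cayley hexagon or its dual. No hypothesis is made on the structure of the elation group. The same conclusion holds in order $(q,q)$, for any prime power $q$ prime to $6$, if the elation group and its vertex stabilisers come from a Lie algebra over $\F_q$. The spectrum of the incidence graph restricts the position of the stabilisers in the abelianised group, and only two configurations survive: the osculating flags of a twisted cubic in a Heisenberg group, and a pencil in a free nilpotent group of class three. As a consequence, a generalised hexagon of order $(p,p)$ is classical if and only if $p^6$ divides the order of its automorphism group.
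\end{abstract}

\section{Introduction}

Generalised hexagons were introduced by Tits \cite{Ti} in 1959. Up to duality, the finite thick examples known today are still the ones he found:
\begin{itemize}
\item the split Cayley hexagon $H(q)$, of order $(q,q)$, attached to $G_2(q)$;
\item the twisted triality hexagon, of order $(q^3,q)$, attached to ${}^3D_4(q)$.
\end{itemize}
Whether there are others is a basic open question of finite geometry. Cohen and Tits \cite{CT} proved that there are no others of order $(2,2)$, and the work of Fong and Seitz \cite{FS} shows that there are no others with the Moufang property.

Generalised quadrangles behave very differently. Most of the known non-classical ones come, up to duality, from Kantor's coset construction \cite{Ka}, which describes the \emph{elation} quadrangles. These have a group fixing every line through one point and acting regularly on the opposite points. The same definition makes sense for hexagons (see \cite{VM}), and elation hexagons are therefore a natural place to look for new examples. The condition is much weaker than the Moufang condition, since it concerns one point only and does not ask for any root elations.

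Elation quadrangles with a prime parameter were classified by Bloemen, Thas and Van Maldeghem \cite{BTV} and by Bamberg, Penttila and Schneider \cite{BPS}. These are the closest earlier results. We know of no corresponding classification of elation hexagons of order $(p,p)$ for any odd prime $p$, and the purpose of this paper is to give one for all $p$.

\begin{maintheo}
Let $\Gamma$ be an elation generalised hexagon of order $(q,q)$. Suppose that one of the following holds.

\smallskip
\noindent(a) $q$ is a prime.

\noindent(b) $q$ is a power of a prime $p\ge5$ and $\Gamma$ is linear (Definition \ref{linear}).

\smallskip
\noindent Then $\Gamma$ is isomorphic to $H(q)$ or to its dual.
\end{maintheo}

An elation hexagon is encoded by $q+1$ chains of subgroups in a group of order $q^5$. Linearity means that these are flags of subalgebras in a nilpotent Lie algebra over $\F_q$. Nothing is assumed about the way one flag is related to another. For $q$ not prime we do not prove that linearity is automatic, so the general case is not settled here.

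The proof rests on two observations. The first is that a linear character of the elation group cuts out of the incidence graph a small tree, whose eigenvalues must lie in $\{0,\pm1,\pm\sqrt3\}$. This leaves six ways in which a hyperplane of the abelianised group can meet the chains. The second is that, if all the factors of a word are rescaled by $\lambda$, its central component in a quotient of class two has the form $\lambda F+\lambda^2\Omega$, where $\Omega$ is a symplectic area. Unless $F\Omega=0$, some nonzero $\lambda$ makes this vanish and closes up a short cycle. We combine these with Segre's theorems on arcs and with the theorem on directions determined by a function. The classification of finite simple groups is not used.

\medskip
{\it Throughout this paper $q$ is a power of a prime $p$, and a hexagon is identified with its incidence graph.}

\section{Elation hexagons}

\subsection{Definition and background}

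A generalised hexagon of order $(q,q)$ is a $(q+1)$-regular bipartite graph of diameter $6$ and girth $12$. A hexagon and its dual have the same graph. Two vertices are \emph{opposite} if their distance is $6$. Each vertex has $q^5$ opposites, and two vertices which are not opposite are joined by a unique geodesic.

\begin{defi}
An elation hexagon is a triple $(\Gamma,\infty,G)$, where $\Gamma$ is a generalised hexagon of order $(q,q)$, $\infty$ is a vertex, and $G$ is a group of automorphisms which fixes $\infty$ and each of its neighbours and acts regularly on the vertices opposite $\infty$.
\end{defi}

We pass to cosets as in \cite{Ka}. Let $I$ be the set of $q+1$ neighbours of $\infty$ and fix a vertex $o$ opposite $\infty$. For $t\in I$ let
$$
o=x_t^0,\ x_t^1,\ \dots,\ x_t^5=t
$$
be the geodesic from $o$ to $t$, and let $G_t^i$ be the stabiliser of $x_t^i$. For $i\ge1$ an element of $G_t^i$ fixes the geodesic from $x_t^i$ to $\infty$, so these subgroups form a chain.

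For $1\le i\le5$ there are $q^{5-i}$ vertices at distance $6-i$ from $\infty$ whose geodesic to $\infty$ passes through $t$. Each such geodesic extends to a vertex opposite $\infty$, so these vertices form one orbit and $|G_t^i|=q^i$. The edges not containing $\infty$ are the pairs $\{gx_t^i,gx_t^{i+1}\}$. Hence \emph{the group $G$ and its $q+1$ chains determine $\Gamma$}. We write
$$
A_t=G_t^1,\qquad B_t=G_t^2,\qquad C_t=G_t^3,\qquad D_t=G_t^4 .
$$

If $p\ge5$, the Baker--Campbell--Hausdorff formula turns a five-dimensional nilpotent Lie algebra $\g$ over $\F_q$ into a group $\exp\g$.

\begin{defi}\label{linear}
Let $p\ge5$. An elation hexagon is linear if $G$ can be identified with $\exp\g$, for a nilpotent Lie algebra $\g$ over $\F_q$, in such a way that every $G_t^i$ is an $\F_q$-subalgebra.
\end{defi}

We shall use the following published results.

\begin{theo}[{\cite[\S6.5]{BCN}}]\label{spec}
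The adjacency eigenvalues of a generalised hexagon of order $(q,q)$ are $\pm(q+1)$, $\pm\sqrt{3q}$, $\pm\sqrt q$ and $0$.
\end{theo}

\begin{theo}[Segre \cite{Se1,Se2}]\label{segre}
Let $q$ be odd.

\noindent(i) A set of $q+1$ points of $PG(2,q)$, no three collinear, is a nondegenerate conic.

\noindent(ii) If $q\ge5$, a set of $q+1$ points of $PG(3,q)$, no four coplanar, is a twisted cubic.
\end{theo}

\begin{theo}[\cite{BBBSS}; R\'edei--Megyesi \cite{Re} for $q=p$]\label{directions}
Let $p\ge5$ and let $h:\F_q\to\F_q$. If the quotients $(h(\mu)-h(\nu))/(\mu-\nu)$, for $\mu\ne\nu$, take at most $(q+1)/2$ values, then $h-h(0)$ is additive.
\end{theo}

We also use Lazard's correspondence \cite{La} between finite $p$-groups of class less than $p$ and nilpotent Lie rings of $p$-power order and class less than $p$. It preserves orders of elements and takes subgroups to subrings.

\subsection{Examples}

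\begin{ex}\label{classical}
The hexagon $H(q)$ is an elation hexagon at every vertex, with $G$ the unipotent radical of the corresponding maximal parabolic subgroup of $G_2(q)$. The groups $G_t^i$ are products of root subgroups (see \cite{VM}). If $p\ge5$, both types of vertex give linear elation hexagons. One has $|G:[G,G]|=q^4$ and the other has $|G:[G,G]|=q^2$.
\end{ex}

It will follow from Section \ref{class} that for $p\ge5$ these two elation hexagons have the following descriptions.

\begin{ex}
Let $S^k$ be the space of binary forms of degree $k$ over $\F_q$, and let $\omega$ be an $SL_2$-invariant symplectic form on $S^3$. Let $G=S^3\times\F_q$ be the associated Heisenberg group. The chains are indexed by nonzero linear forms $\ell$ up to scalars:
$$
\ell^3S^0\times0\ \subset\ \ell^2S^1\times0\ \subset\ \ell^2S^1\times\F_q\ \subset\ \ell S^2\times\F_q .
$$
The construction of a classical hexagon from the twisted cubic is due to Bader and Lunardon \cite{BL}.
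\end{ex}

\begin{ex}\label{free}
Let $V$ be a two-dimensional space with a symplectic form $\langle\,,\rangle$, and let $v\mapsto v'$ be an isomorphism onto a second copy $V'$. The free nilpotent Lie algebra of class three on $V$ is
$$
\g=V\oplus\F_qz\oplus V',\qquad [u,v]=\langle u,v\rangle z,\qquad [v,z]=v',
$$
with $V'$ central. The chains in $G=\exp\g$ are indexed by the one-dimensional subspaces $P$ of $V$:
$$
P\ \subset\ P\oplus P'\ \subset\ P\oplus\F_qz\oplus P'\ \subset\ P\oplus\F_qz\oplus V'.
$$
\end{ex}

\section{Properties of the stabiliser chains}

\subsection{Short words}

\begin{lem}\label{words}
Let $g_j\in G_{t_j}^{i_j}\setminus\{1\}$ for $1\le j\le k$, where $k\ge1$ and $t_j\ne t_{j+1}$ for $j<k$. If $i_1+\dots+i_k\le5$, then $g_1\cdots g_k\ne1$.
\end{lem}

\begin{demo}
We may take each $i_j$ minimal. If $g\in G_t^i\setminus G_t^{i-1}$, then
$$
o,\ x_t^1,\ \dots,\ x_t^i=gx_t^i,\ \dots,\ gx_t^1,\ go
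$$
is a walk of length $2i$ without backtracking. Translate the walk of $g_j$ by $g_1\cdots g_{j-1}$ and concatenate. There is no backtracking at the junctions because $t_j\ne t_{j+1}$. If the product were $1$, we would have a closed walk without backtracking of length at most $10$, and hence a cycle of length at most $10$.
\end{demo}

We call $\sum i_j$ the \emph{weight} of the word. In particular, for distinct $t,u,w\in I$ and nontrivial $a\in A_t$, $b\in A_u$,
\begin{gather}
A_u\cap D_t=1,\qquad B_u\cap C_t=1,\label{meet}\\
ab\notin C_w,\label{triple}\\
[a,b]\ne1,\qquad bab^{-1}\notin B_t.\label{comm}
\end{gather}

\subsection{Linear characters}

Let $\chi:G\to\mathbb C^*$ be a nontrivial homomorphism and set
$$
m_t=\max\{i:\ G_t^i\subseteq\ker\chi\}\in\{0,1,2,3,4\}.
$$
The \emph{type} of $\chi$ is the unordered list of the nonzero $m_t$.

\begin{prop}\label{types}
The type of $\chi$ is one of
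$$
\emptyset,\qquad(1),\qquad(1,1,1),\qquad(4),\qquad(3,1),\qquad(2,2).
$$
\end{prop}

\begin{demo}
Let $W$ be the space of complex functions $\phi$ on the vertices such that $\phi(gx)=\chi(g)\phi(x)$ for all $g$ and $x$. It is stable under the adjacency operator $\mathcal A$. Such a function vanishes at every vertex whose stabiliser is not in $\ker\chi$. So $W$ has an orthogonal basis consisting of $\phi_0$ and the $\phi_{t,i}$ with $1\le i\le m_t$, each supported on one orbit and given there by
$$
\phi_0(go)=\chi(g),\qquad \phi_{t,i}(gx_t^i)=\chi(g).
$$
Put $\phi_{t,0}=\phi_0$ and $\phi_{t,m_t+1}=0$. Summing over neighbours gives
$$
\mathcal A\phi_0=q\sum_t\phi_{t,1},\qquad
\mathcal A\phi_{t,i}=\phi_{t,i-1}+q\,\phi_{t,i+1}\quad(1\le i\le m_t).
$$
Since $\|\phi_{t,i}\|^2=q^{5-i}$, the matrix of $q^{-1/2}\mathcal A$ in the normalised basis is the adjacency matrix of a tree $T$. This tree consists of a root with one leg of length $m_t$ for each $t$.

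The eigenfunctions of $\mathcal A$ for $\pm(q+1)$ are constant on each part of the bipartition. They are therefore $G$-invariant and do not lie in $W$. By Theorem \ref{spec}, the eigenvalues of $T$ lie in $\{0,\pm1,\pm\sqrt3\}$.

If $T$ has three or more legs it contains the star $K_{1,3}$, whose spectral radius is $\sqrt3$. By the Perron--Frobenius theorem $T=K_{1,3}$, and the type is $(1,1,1)$. Otherwise $T$ is a path on $n$ vertices, with spectral radius $2\cos(\pi/(n+1))$. Hence $n$ is $1$, $2$ or $5$, and the possible positions of the root give the other five types.
\end{demo}

\begin{cor}\label{gen}
If $q\ge3$, the subgroups $A_t$ generate $G$. If $q=p\ge5$, every elation hexagon is linear.
\end{cor}

\begin{demo}
A proper subgroup of the $p$-group $G$ lies in the kernel of a nontrivial linear character, and such a kernel contains at most three of the $q+1\ge4$ groups $A_t$. If $q=p\ge5$, then $G$ has order $p^5$ and class at most $4<p$. Its Lazard Lie ring is generated by elements of order $p$, so it is an algebra over $\F_p$, and all subgroups are subalgebras.
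\end{demo}

\subsection{The abelianised group}

{\it From now until the end of Section \ref{class}, either the hexagon is linear or $q=3$.}

\medskip
We put $\dim H=\log_q|H|$. In the linear case all the subgroups that occur below are $\F_q$-subalgebras. Let $\gamma_i$ be the terms of the lower central series of $G$, and set
$$
\Phi=\gamma_2=[G,G],\qquad V=G/\Phi .
$$
We shall use the following standard facts.
\begin{itemize}
\item A subgroup of codimension one in $H$ contains $[H,H]$, and a subgroup of dimension two is abelian.
\item The quotients $\gamma_i/\gamma_{i+1}$ are vector spaces over $\F_q$, and commutators induce bilinear maps between them.
\item If $N\subset\Phi$ is normal in $G$ and $\dim\Phi/N=1$, then $G/N$ can be identified with $V\times\F_q$, with product
\begin{equation}\label{heis}
(v,a)(w,b)=\left(v+w,\ a+b+\tfrac12\omega(v,w)\right)
\end{equation}
for a nonzero alternating form $\omega$. The images of the $G_t^i$ are then linear subspaces.
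\end{itemize}
In the linear case these are properties of nilpotent Lie algebras. For $q=3$ they hold because $G$ is a $3$-group generated by elements of order $3$, so that its quotients of class at most two have exponent $3$.

We denote images in $V$ by a bar and set $P_t=\overline A_t$. Since $\Phi\subseteq D_t$, it follows from \eqref{meet} that the $P_t$ are $q+1$ distinct points of the projective space of $V$, and that the hyperplane $\overline D_t$ contains $P_t$ and no other $P_u$. The $P_t$ span $V$ by Corollary \ref{gen}.

Let $H=\ker\xi$ be a hyperplane of $V$. Composing $\xi$ with a nontrivial additive character of $\F_q$ gives a character of $G$ for which
$$
m_t=\max\{i:\ \overline{G_t^i}\subseteq H\}.
$$
Thus every hyperplane has one of the types of Proposition \ref{types}. In particular no hyperplane contains four of the $P_t$, and so
$$
2\le\dim V\le4 .
$$

\section{Classification of the stabiliser chains}\label{class}

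\subsection{Dimension four: the twisted cubic}

Suppose $\dim V=4$. Then $G=V\times\F_q$ with product \eqref{heis}. Any four of the $P_t$ are independent, and $\omega(P_t,P_u)\ne0$ for $t\ne u$ by \eqref{comm}. Put $L_t=\overline B_t$.

\begin{lem}\label{tangents}
(i) $L_t$ is two-dimensional and isotropic for $\omega$.

\noindent(ii) The hyperplanes containing $L_t$ are $\overline D_t$ and the $q$ distinct hyperplanes $L_t+P_u$ with $u\ne t$.

\noindent(iii) If $L_t\cap L_u=0$ for one $u\ne t$, then $C_t=B_t\Phi$ and $L_t\cap L_w=0$ for all $w\ne t$.
\end{lem}

\begin{demo}
A hyperplane through $P_t$ and two further points has type $(1,1,1)$, so it does not contain $L_t$. Hence $L_t\ne P_t$. As $B_t$ is abelian, this proves (i).

No $P_u$ with $u\ne t$ lies in $L_t\subset\overline D_t$. A hyperplane containing $L_t$ has $m_t\ge2$, so it contains at most one further point. There are $q+1$ such hyperplanes, and (ii) follows.

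If $L_t\cap L_u=0$, the hyperplane $L_t+P_u$ has $m_t\ge2$ and $m_u=1$. Its type is therefore $(3,1)$, and
$$
\overline C_t\subseteq(L_t+P_u)\cap\overline D_t=L_t .
$$
So $C_t=B_t\Phi$. Now every $L_t+P_w$ with $w\ne t$ has $m_t=3$, hence $m_w=1$. This means that $L_t+L_w=V$.
\end{demo}

\begin{lem}\label{config}
Up to isomorphism and rescaling of $\omega$, there is only one possibility for $V$, $\omega$ and the set of flags $P_t\subset L_t$. Moreover $C_t=B_t\Phi$ for all $t$.
\end{lem}

\begin{demo}
Suppose first that $q\ge5$. By Theorem \ref{segre}(ii) we may choose coordinates in which the $P_t$ are spanned by
$$
v(\tau)=(1,\tau,\tau^2,\tau^3)\quad(\tau\in\F_q),\qquad v(\infty)=(0,0,0,1).
$$
Project from $P_t$. The other points map to $q$ points of a conic, whose remaining point is the image of the tangent to the cubic at $P_t$. By Lemma \ref{tangents}(ii), these $q$ points and the image of $L_t$ form a set with no three collinear. By Theorem \ref{segre}(i) this set is a conic as well. Two nondegenerate conics with five common points coincide, so $L_t$ is the tangent.

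Isotropy of the tangents gives, for every $\tau\in\F_q$,
$$
0=\omega(v(\tau),\dot v(\tau))
=\omega_{01}+2\omega_{02}\tau+(3\omega_{03}+\omega_{12})\tau^2+2\omega_{13}\tau^3+\omega_{23}\tau^4 .
$$
Since $q\ge5$, all five coefficients vanish, and this determines $\omega$ up to a scalar. Distinct tangents of a twisted cubic are skew, so $C_t=B_t\Phi$ by Lemma \ref{tangents}(iii).

Now let $q=3$ and $I=\{1,2,3,4\}$. Choose a basis with $v_i\in P_i$, so that $\omega_{ij}=\omega(v_i,v_j)=\pm1$ for $i\ne j$. Changing signs of basis vectors, we may assume $\omega_{12}=\omega_{13}=\omega_{14}=1$. The space $L_i$ is spanned by $v_i$ and a vector $\sum_{j\ne i}c_jv_j$, and all three $c_j$ are nonzero by Lemma \ref{tangents}(ii). Isotropy says that the three signs $c_j\omega_{ij}$ have sum zero in $\F_3$, so they are equal. Therefore
$$
L_i=\F_3v_i+\F_3\sum_{j\ne i}\omega_{ij}v_j .
$$
It follows that $L_1$ is complementary to $L_2$, $L_3$, $L_4$ respectively if and only if
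$$
\omega_{23}=\omega_{42},\qquad\omega_{34}=\omega_{23},\qquad\omega_{42}=\omega_{34}.
$$
Two of any three signs agree, so one of these equations holds. By Lemma \ref{tangents}(iii) all three hold, and $C_t=B_t\Phi$ for every $t$. After interchanging the labels $3$ and $4$ if necessary, we have $\omega_{23}=\omega_{34}=\omega_{42}=1$.
\end{demo}

It remains to find the position of $B_t$ above $L_t$. We have
$$
B_t=\{(v,f_t(v)):\ v\in L_t\}
$$
for a linear form $f_t$ on $L_t$, and $A_t$ is the part of $B_t$ above $P_t$.

\begin{lem}\label{lifts}
There is a linear form $f$ on $V$ which restricts to $f_t$ on every $L_t$.
\end{lem}

\begin{demo}
Consider a relation $y_1+\dots+y_k=0$ with $y_j\in L_{t_j}\setminus\{0\}$ and the $t_j$ distinct. Give $y_j$ weight $1$ if it lies in $P_{t_j}$ and weight $2$ otherwise. Suppose that the total weight is at most $5$ and that $y_1,y_2$ have weight $1$. We claim that
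$$
F=\sum_jf_{t_j}(y_j)=0 .
$$
For $\lambda\in\F_q^*$ we have
$$
\prod_j\bigl(\lambda y_j,\ \lambda f_{t_j}(y_j)\bigr)=(0,\ \lambda F+\lambda^2\Omega),
\qquad \Omega=\tfrac12\sum_{i<j}\omega(y_i,y_j).
$$
Interchanging $y_1$ and $y_2$ changes $\Omega$ by $\pm\omega(y_1,y_2)\ne0$, so we may assume $\Omega\ne0$. If $F\ne0$, the choice $\lambda=-F/\Omega$ contradicts Lemma \ref{words}. This proves the claim.

Choose four of the points and let $f$ be the linear form which agrees with $f_t$ on each of them. A vector spanning any other $P_t$ is a sum of nonzero vectors from these four. By the claim, $f=f_t$ on $P_t$ for all $t$.

Finally, the span of three points other than $P_t$ meets $L_t$ in a vector $y\notin P_t$. The three components of $y$ are nonzero by Lemma \ref{tangents}(ii). The claim, with weights $1,1,1,2$, gives $f_t(y)=f(y)$.
\end{demo}

\begin{prop}\label{four}
Up to isomorphism there is at most one elation hexagon with $\dim V=4$.
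\end{prop}

\begin{demo}
The automorphism $(v,a)\mapsto(v,a-f(v))$ takes $A_t$ to $P_t\times0$ and $B_t$ to $L_t\times0$. We have $C_t=L_t\times\F_q$, and $D_t$ is the inverse image of the only hyperplane through $L_t$ that contains no further point. Rescaling $\omega$ amounts to rescaling the central coordinate. The result now follows from Lemma \ref{config}.
\end{demo}

\subsection{Dimension three: nonexistence}

Suppose $\dim V=3$, so that $\dim\Phi=2$ and hyperplanes are projective lines. Put $N_t=C_t\cap\Phi$. We call $t$ \emph{good} if $N_t$ has dimension one and is central in $G$. For a good index, $\overline C_t=\overline D_t$.

\begin{lem}\label{good}
There are at least two good indices. If $\Phi$ is not central, then $N_t=\gamma_3$ for every good $t$.
\end{lem}

\begin{demo}
If $\Phi\subset C_u$, then $\overline C_u=P_u$ and so $B_u\cap\Phi\ne1$. By \eqref{meet} no other $C_t$ then contains $\Phi$. Thus $\dim N_t=1$ for at least $q$ indices, and these are all good if $\Phi$ is central.

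Otherwise $\gamma_3$ has dimension one and is the intersection of $\Phi$ with the centre. The commutator pairing $V\times\Phi/\gamma_3\to\gamma_3$ is nonzero, so $[D_t,\Phi]=\gamma_3$ for all but at most one $t$. Since $C_t\supseteq[D_t,D_t]$, there are at least $q-1\ge2$ indices with $N_t=\gamma_3$.
\end{demo}

Let $t$ be good and write $G/N_t=V\times\F_q$ as in \eqref{heis}. The radical of $\omega$ is a point $R$. As $C_t/N_t$ is abelian, $\overline D_t$ is isotropic and therefore contains $R$.

\begin{lem}\label{flat}
The $q$ lines $R+P_u$ with $u\ne t$ are distinct. There is a linear form $f$ on $V$ whose graph contains $C_t/N_t$ and the images of all the $A_u$.
\end{lem}

\begin{demo}
Choose a linear form $f$ on $V$ whose graph contains $C_t/N_t$. Let $\xi$ be a linear form with kernel $\overline D_t$. For $u\ne t$, the image of $A_u$ is spanned by an element
$$
a_u=(v_u,\ f(v_u)+\delta_u),\qquad\xi(v_u)=1 .
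$$
For $u\ne w$ and $\lambda\in\F_q^*$, the product $(\lambda a_u)(-\lambda a_w)$ lies in $C_t/N_t$ if and only if
$$
\delta_u-\delta_w=\tfrac12\lambda\,\omega(v_u,v_w).
$$
By \eqref{triple} this never happens. Hence exactly one of the conditions
$$
\delta_u=\delta_w,\qquad R+P_u=R+P_w
$$
holds for each pair $u\ne w$. Both are equivalence relations, so one of them holds for all pairs. Indeed, if the first relates two distinct indices, an index outside their class would be related to both by the second, which is impossible.

Suppose the second holds for all pairs. Then the $q$ points $P_u$ with $u\ne t$ are collinear, so $q=3$ and their line has type $(1,1,1)$. In particular $\overline B_u\ne P_u$, that is, $\overline B_u=\overline D_u$. The line $P_t+P_u$ then contains only two of the points, and has $m_u=1$ and $m_t\le2$. This contradicts Proposition \ref{types}.

So the lines $R+P_u$ are distinct and the $\delta_u$ have a common value $\delta$. The form $f+\delta\xi$ has the required property.
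\end{demo}

\begin{prop}\label{three}
There is no elation hexagon with $\dim V=3$.
\end{prop}

\begin{demo}
Suppose first that $B_t\cap\Phi\ne1$ for some good $t$, so that $B_t=A_tN_t$. Then $R\ne P_t$, since otherwise $B_t$ would be normal in $G$, contrary to \eqref{comm}. For $u\ne t$ the line $P_t+P_u$ has $m_t=2$, hence $m_u=2$, and so
$$
\overline B_u\subseteq(P_t+P_u)\cap\overline D_u=P_u .
$$
Consequently no line has type $(1,1,1)$, and by Theorem \ref{segre}(i) the $q+1$ points form a conic. The point $R$ is not on it, and by Lemma \ref{flat} each of the $q+1$ lines through $R$ is a tangent. This is impossible for odd $q$, where a point lies on at most two tangents.

Thus $B_t\cap\Phi=1$ for every good $t$, which gives $\overline B_t=\overline D_t$ and $C_t=B_tN_t$. Take two good indices $t$ and $u$.

If $\Phi$ is central, the commutator map $\Lambda^2V\to\Phi$ is surjective and so has a kernel of dimension one. But $B_t$ and $B_u$ are abelian, so the kernel contains both $\Lambda^2\overline D_t$ and $\Lambda^2\overline D_u$, a contradiction.

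If $\Phi$ is not central, then $N_t=N_u=\gamma_3$. Apply Lemma \ref{flat} to $t$ and to $u$, using the same coordinates on $G/\gamma_3$. The two linear forms agree on every $P_w$, so they are the same form $f$. For $r\in R\setminus\{0\}$, the element $(r,f(r))$ lies in both $C_t/\gamma_3$ and $C_u/\gamma_3$. Since $C_u=B_u\gamma_3$, we get $B_u\cap C_t\ne1$, contrary to \eqref{meet}.
\end{demo}

\subsection{Dimension two: the free nilpotent group}

Suppose $\dim V=2$. The $P_t$ are then all the points of the projective line, and $D_t=A_t\Phi$. The group $Y_t=B_t\cap\Phi$ has dimension one and commutes with $A_t$. By \eqref{meet} the $Y_t$ are distinct.

\begin{lem}\label{classthree}
$G$ has class three, and $q\ne3$.
\end{lem}

\begin{demo}
The quotient $\gamma_2/\gamma_3$ has dimension one, so $\dim\gamma_3=2$. Suppose $\gamma_4\ne1$. Then $\gamma_3/\gamma_4$ and $\gamma_4$ have dimension one, and the pairings
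$$
V\times\gamma_2/\gamma_3\to\gamma_3/\gamma_4,\qquad V\times\gamma_3/\gamma_4\to\gamma_4
$$
define two nonzero linear forms on $V$. If neither vanishes on $P_t$, the centraliser of $A_t$ in $\Phi$ is $\gamma_4$. So $Y_t=\gamma_4$ for at least $q-1\ge2$ indices, a contradiction. Thus $\gamma_3$ is central.

Suppose $q=3$. Let $x,y$ generate two of the $A_t$ and put $c=[y,x]=y^{-1}x^{-1}yx$. Then $[c,x]$ and $[c,y]$ form a basis of $\gamma_3\cong\F_3^2$. From
$$
1=[y,x^3]=c^3[c,x]^3
$$
we get $c^3=1$, so $\Phi$ is elementary abelian. The collection formula gives
$$
(xy)^3=x^3y^3c^3[c,x][c,y]^5=[c,x][c,y]^2\ne1 .
$$
The group generated by $xy$ and $\Phi$ has class at most two and derived group of exponent $3$. Hence $(xyg)^3=(xy)^3\ne1$ for all $g\in\Phi$. But the coset $xy\Phi$ contains an element of some $A_w$, which has order $3$.
\end{demo}

We are therefore in the linear case, with $p\ge5$. The algebra $\g$ has two generators, class three and dimension five, so it is the free algebra $V\oplus\F_qz\oplus V'$ of Example \ref{free}. The group law is
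$$
X*Y=X+Y+\tfrac12[X,Y]+\tfrac1{12}[X-Y,[X,Y]].
$$
The centraliser of $A_t$ in $\Phi$ is $V'$, so the $Y_t$ are the $q+1$ one-dimensional subspaces of $V'$. By \eqref{meet}, $C_t\cap V'=Y_t$. On the other hand $C_t\supseteq[D_t,D_t]=P_t'$, and so $Y_t=P_t'$. We can now write
\begin{equation}\label{shape}
\begin{aligned}
A_t&=\{v+f(v)z+g(v)':\ v\in P_t\},\\
B_t&=A_t\oplus P_t',\\
C_t&=B_t\oplus\F_q(z+k_t'),
\end{aligned}
\end{equation}
where $k_t\in V$, and where $f:V\to\F_q$ and $g:V\to V$ are homogeneous of degree one.

\begin{lem}\label{flinear}
The function $f$ is linear.
\end{lem}

\begin{demo}
Let $v_1,v_2$ be independent and $v_3=-v_1-v_2$, with $v_j\in P_{t_j}$. Put $F=f(v_1)+f(v_2)+f(v_3)$. Modulo $V'$, the product of the elements of $A_{t_1},A_{t_2},A_{t_3}$ above $\lambda v_1,\lambda v_2,\lambda v_3$ is
$$
\left(\lambda F+\tfrac12\lambda^2\langle v_1,v_2\rangle\right)z .
$$
If $F\ne0$, this vanishes for some $\lambda\ne0$. The product then lies in the central subgroup $V'=Y_{t_1}\oplus Y_{t_2}$. Correcting the first two factors by elements of $Y_{t_1}$ and $Y_{t_2}$ gives a trivial word of weight $2+2+1$, contrary to Lemma \ref{words}. So $F=0$, and $f$ is additive.
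\end{demo}

Since $\g$ is free, $v\mapsto v-f(v)z$ extends to an automorphism. After applying it, the chains have the form \eqref{shape} with $f=0$.

\begin{lem}\label{glinear}
If $f=0$, the function $g$ is linear. If moreover $g=0$, then $k_t\in P_t$ for all $t$.
\end{lem}

\begin{demo}
Take $e_1\in P_t\setminus\{0\}$ and $e_2$ with $\langle e_1,e_2\rangle=1$. Put $\xi=\langle e_1,\cdot\,\rangle$ and $\kappa=\xi(k_t)$. By \eqref{shape}, $C_t$ is the kernel of the linear form
$$
\eta(ae_1+bz+y')=\xi(y)-a\,\xi(g(e_1))-b\kappa
$$
on $D_t$. For $\mu\in\F_q$ set
$$
v_\mu=\mu e_1+e_2,\qquad X_\mu=v_\mu+g(v_\mu)',\qquad h(\mu)=\xi(g(v_\mu))-\mu\,\xi(g(e_1)).
$$
For $\mu\ne\nu$ and $\lambda\ne0$ we have
$$
(\lambda X_\mu)*(-\lambda X_\nu)=\lambda(X_\mu-X_\nu)-\frac{\lambda^2}2(\mu-\nu)z-\frac{\lambda^3}{12}(\mu-\nu)(v_\mu+v_\nu)'.
$$
This element lies in $D_t$, and by \eqref{triple} it does not lie in $C_t$. Applying $\eta$ and dividing by $\lambda(\mu-\nu)$ gives
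\begin{equation}\label{slopes}
\frac{h(\mu)-h(\nu)}{\mu-\nu}\ne\frac{\lambda^2}6-\frac{\kappa\lambda}2 .
\end{equation}
As $\lambda$ runs over $\F_q^*$, the right hand side takes at least $(q-1)/2$ values. By Theorem \ref{directions}, $h-h(0)$ is additive. Since $t$ and $e_1$ were arbitrary, we have shown that for every nonzero linear form $\xi$, the function $\xi\circ g$ is $\F_p$-affine on the line $\xi=1$.

Now let $u,v$ be any basis of $V$ over $\F_q$, let $\xi_1,\xi_2$ be the dual basis, and put $\xi_3=\xi_1+\xi_2$. Let $U=\F_pu+\F_pv$. By homogeneity, $\xi_i\circ g$ agrees on $U\setminus\ker\xi_i$ with an $\F_p$-linear map $l_i:U\to\F_q$. The equation $l_3=l_1+l_2$ holds on $p-2\ge3$ one-dimensional subspaces of $U$, and hence on all of $U$. At any nonzero $x\in U$ at least two of the $\xi_i$ are nonzero, and any two of them are independent forms. It follows that
$$
g(x)=l_1(x)u+l_2(x)v\qquad\text{for all }x\in U .
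$$
In particular $g(u+v)=g(u)+g(v)$. Together with homogeneity, this shows that $g$ is linear.

Finally, if $g=0$ then $h=0$. If $\kappa$ were nonzero, $\lambda=3\kappa$ would violate \eqref{slopes}. So $\kappa=0$, that is, $k_t\in P_t$.
\end{demo}

\begin{prop}\label{two}
If $\dim V=2$, then $p\ge5$, and $G$ with its chains is isomorphic to Example \ref{free}.
\end{prop}

\begin{demo}
By Lemmas \ref{classthree} and \ref{flinear} we may assume \eqref{shape} with $f=0$. By Lemma \ref{glinear}, $v\mapsto v-g(v)'$ extends to an automorphism of $\g$, which takes $A_t$ to $P_t$. The second part of the same lemma then gives $C_t=P_t\oplus\F_qz\oplus P_t'$.
\end{demo}

\section{Characterisations of the split Cayley hexagon}

\subsection{Proof of the main theorem}

Let $p\ge5$. By Propositions \ref{four}, \ref{three} and \ref{two}, there are at most two linear elation hexagons of order $(q,q)$ up to isomorphism, one with $\dim V=4$ and one with $\dim V=2$. By Example \ref{classical}, the two types of vertex of $H(q)$ provide one of each kind. This proves (b), and by Corollary \ref{gen} it proves (a) for $p\ge5$.

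For $q=3$ the same three propositions leave at most one elation hexagon, and $H(3)$ provides it. For $q=2$ every generalised hexagon of order $(2,2)$ is $H(2)$ or its dual, by \cite{CT}. \hfill QED

\subsection{Sylow subgroups}

In prime order the theorem gives a criterion which involves only the number of automorphisms.

\begin{cor}
A generalised hexagon of order $(p,p)$, with $p$ prime, is isomorphic to $H(p)$ or its dual if and only if $p^6$ divides the order of its automorphism group.
\end{cor}

\begin{demo}
The condition is necessary because $p^6$ divides $|G_2(p)|$. For the converse we may assume by \cite{CT} that $p$ is odd. Let $S$ be a group of automorphisms of order $p^6$. The number of vertices is $2(1+p+\dots+p^5)$, which is prime to $p$, so $S$ fixes a vertex $\infty$. It induces a group of order at most $p$ on the $p+1$ neighbours of $\infty$. The kernel $G$ of this action has order at least $p^5$. It suffices to show that $G$ acts freely on the $p^5$ vertices opposite $\infty$, for then it is an elation group.

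Let $g\in G$ fix such a vertex. Let $X$ be the set of vertices $x$ such that $g$ fixes $x$, all neighbours of $x$, and some vertex opposite $x$. Then $\infty\in X$. Take $x\in X$ with fixed opposite $x'$, and let $y$ be a neighbour of $x$. The element $g$ fixes each of the $p+1$ geodesics from $x$ to $x'$. It therefore fixes all neighbours of $x'$, and $p$ of these are opposite $y$. It also fixes two neighbours of $y$, and since it has $p$-power order it fixes the remaining $p-1$. Hence $y\in X$. By connectedness $X$ contains every vertex, and $g=1$.
\end{demo}

\end{document}
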